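\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Coherent systems on Petri curves]{A short proof of Brambila-Paz's theorem on coherent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{coherent systems, Petri curve, stability, evaluation map}
\subjclass[2020]{14H60, 14H51}

\begin{abstract}
Let $X$ be a Petri curve of genus $g\geq2$. Brambila-Paz showed that, if $k>n$ and either $d<g+n$, or $d=g+n$ and $n\nmid g$, then the moduli space $G(\alpha:n,d,k)$ of $\alpha$-stable coherent systems on $X$ does not depend on $\alpha>0$. She described its points and showed that it is empty when $g-(n+1)(n-d+g)<0$. We deduce the whole theorem from one observation on minimal dependent spaces of sections. The proof uses only the Petri condition and Riemann--Roch. We also recover her description of $G(\alpha:n,d,n+1)$ for all $d\leq g+n$.
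\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth irreducible complex projective curve $X$ of genus $g\geq2$. A vector bundle $E$ on $X$ of rank $n$ and degree $d$, together with a $k$-dimensional subspace $V\subseteq H^0(E)$, is called a coherent system of type $(n,d,k)$. Each real number $\alpha>0$ determines a stability condition for these pairs and a moduli space $G(\alpha:n,d,k)$ of $\alpha$-stable ones (\cite{lep}, \cite{rv}, \cite{kn}). The general theory is developed in \cite{bgmn}.

We are concerned with $k>n$. Put
$$\beta:=g-(n+1)(n-d+g),$$
and let $I_E\subseteq E$ be the subsheaf generated by $V$. The main theorem of Brambila-Paz \cite[Theorems 1 and 3.9]{bp} is the following (see Theorem \ref{equiv}).

\begin{main}\label{one}
Let $X$ be a Petri curve and $k>n$. Assume either that $\beta<g$, or that $\beta=g$ and $n\nmid g$. Then
\begin{enumerate}
\item when $\beta<0$, the space $G(\alpha:n,d,k)$ is empty for every $\alpha>0$;
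\item if it is non-empty for one $\alpha>0$, it is non-empty for every $\alpha>0$;
\item it is in fact the same space for every $\alpha>0$;
\item its points are exactly the $(E,V)$ of type $(n,d,k)$ such that $I_E$ has rank $n$ and $H^0(I_E^*)=0$;
\item at each of its points $(E,V)$, the bundle $E$ is stable.
\end{enumerate}
\end{main}

In the notation of \cite{bp}, parts (3) and (5) say that $\alpha_L=0$ and $U(n,d,k)=U^s(n,d,k)=G(\alpha:n,d,k)$.

For $k=n+1$ the moduli space can be compared with the variety $\cG^n_d$ of linear series of degree $d$ and projective dimension $n$. The result is \cite[Theorem 2]{bp} (see Theorem \ref{birat}).

\begin{main}\label{two}
Let $X$ be a Petri curve, $\beta\leq g$ and $\alpha>0$, and write $G=G(\alpha:n,d,n+1)$. Then
\begin{enumerate}
\item $G$ is non-empty exactly when $\beta\geq0$;
\item $G$ does not depend on $\alpha$;
\item for $\beta>0$, $G$ is a smooth irreducible variety of dimension $\beta$ whose general point is generated;
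\item $G$ is birational to $\cG^n_d$;
\item for $\beta=0$, $G$ is isomorphic to $\cG^n_d$ and has $g!\prod_{i=0}^n\frac{i!}{(g-d+n+i)!}$ points.
\end{enumerate}
\end{main}

The proof of Theorem \ref{one} in \cite[\S3]{bp} starts from a slope bound for generated bundles $F$ with $H^0(F^*)=0$. That bound relies on a result of Paranjape and Ramanan \cite[Proposition 3.2]{pr} on generating $F$ by $\operatorname{rk}F+1$ sections. To apply it, one splits trivial summands off generated subsheaves, and four implications are then established by separate arguments. The later treatment of $k=n+1$ in \cite[\S3]{bbn}, which also covers higher degrees, uses the same tools.

Our proof needs neither the generation result nor the splitting. A minimal space of sections with non-injective evaluation map is dual to a linear series (Lemma \ref{min}). Hence a bundle of rank less than $n$ with no subsheaf of slope greater than $d/n$ has injective evaluation map. If $E$ is stable, this applies to all its subsheaves of smaller rank. If $E$ is not stable, it applies to one quotient, which both destabilises $(E,V)$ for every $\alpha$ and rules out the condition in (4).

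These steps have precedents. A stable quotient is used to violate $\alpha$-semistability in \cite[Lemma 3.1]{small}, and Newstead makes the same division into two cases for type $(2,d,4)$ in \cite[proof of Theorem 7.2(ii)]{n}. The bound on $h^0$ in Corollary \ref{inj} is a variant of a result of Lange and Newstead \cite[Proposition 4.11]{ln}, who choose a minimal subbundle and apply \cite[Lemma 3.9]{pr}. Here we minimise the space of sections instead, which removes the appeal to \cite{pr}, and we use injectivity of the evaluation map to obtain (4) along with the other parts.

The proof of Theorem \ref{one} is complete at the end of Section 3. Section 4 derives Theorem \ref{two} from the same lemma. The smoothness argument and the parameter count given there are those of \cite[Lemma 4.2]{bp} and \cite[Theorem 5.11]{bgmn}, and are included for completeness.

\medskip
{\it Notation}

The rank, degree and slope of a bundle $F$ are $n_F$, $d_F$ and $\mu(F)=d_F/n_F$, and $K$ is the canonical bundle. From now on $X$ is a Petri curve, which is the meaning of ``general'' in \cite{bp}: for every line bundle $L$, multiplication $H^0(L)\otimes H^0(L^*\otimes K)\to H^0(K)$ is injective. In particular,
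\begin{equation}\label{petri}
h^0(L)\,h^1(L)\leq g.
\end{equation}

\section{General facts}

Let $(E,V)$ have type $(n,d,k)$. It is generated if $I_E=E$, and generically generated if $I_E$ has rank $n$. A subsystem is a pair $(F,W)$ with $F\subseteq E$ a non-zero subsheaf and $W\subseteq V\cap H^0(F)$. Its $\alpha$-slope is
$$\mu_\alpha(F,W):=\mu(F)+\alpha\frac{\dim W}{n_F}.$$
The system $(E,V)$ is $\alpha$-stable if $\mu_\alpha(F,W)<\mu_\alpha(E,V)$ for all proper subsystems. Since $\alpha>0$, this inequality is automatic when $n_F=n$, so only subsystems with $n_F<n$ have to be tested.

Let $Q=E/F$ be a quotient bundle with $0<n_Q<n$, and let $Z$ be the image of $V$ in $H^0(Q)$. Then $\mu_\alpha(E,V)$ is a weighted mean of $\mu_\alpha(F,V\cap H^0(F))$ and $\mu_\alpha(Q,Z)$. Thus $\alpha$-stability requires $\mu_\alpha(Q,Z)>\mu_\alpha(E,V)$.

Since $\beta=g+(n+1)(d-g-n)$, we have
\begin{equation}\label{beta}
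\beta\geq0\iff \frac dn\geq1+\frac g{n+1},
\qquad\qquad
\beta\leq g\iff \frac dn\leq1+\frac gn.
\end{equation}
The assumption on $\beta$ in Theorem \ref{one} reads
\begin{equation}\label{H}
d<g+n,\qquad\text{or}\qquad d=g+n\ \text{ and }\ n\nmid g.
\end{equation}

\section{Sections of vector bundles}

Everything rests on the following lemma.

\begin{lemma}\label{min}
Let $F$ be a vector bundle and $Z\subseteq H^0(F)$ a subspace such that $Z\otimes\cO\to F$ is not injective as a map of sheaves. Then, for some $r\geq1$, there is a subspace $W\subseteq Z$ of dimension $r+1$ which generates a subsheaf $I\subseteq F$ of rank $r$ with
$$\mu(I)\geq1+\frac g{r+1}.$$
\end{lemma}

\begin{proof}
Choose $W\subseteq Z$ minimal such that $N:=\ker(W\otimes\cO\to F)$ is non-zero, and write $\dim W=r+1$. Since $F$ is torsion-free, $r\geq1$.

Every non-zero $\lambda\in W^*$ restricts to a map $N\to\cO$. Its kernel is the kernel of $(\ker\lambda)\otimes\cO\to F$, which is zero by minimality. Hence $N$ is a line bundle, and $W^*$ injects into $H^0(L)$, where $L:=N^*$.

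The sheaf $I\cong(W\otimes\cO)/N$ therefore has rank $r$ and degree $d_L$. By Riemann--Roch and \eqref{petri},
\[
d_L=h^0(L)-1+g-h^1(L)\geq r+g-\frac g{r+1}=r\Big(1+\frac g{r+1}\Big).\qedhere
\]
\end{proof}

\begin{corollary}\label{inj}
Assume \eqref{H}. If $n_F<n$ and $F$ has no subsheaf of slope greater than $d/n$, then $H^0(F)\otimes\cO\to F$ is injective. In particular, $h^0(F)\leq n_F$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{min} gives $I\subseteq F$ of rank $r<n$ with
$$1+\frac g{r+1}\leq\mu(I)\leq\frac dn\leq1+\frac gn.$$
Equality must hold throughout. So $d=g+n$, $r=n-1$ and $d_I=n-1+g-g/n$. Thus $n\mid g$, contrary to \eqref{H}.
\end{proof}

We can now prove Theorem \ref{one}, in the following form.

\begin{theorem}\label{equiv}
Assume \eqref{H}. Let $(E,V)$ have type $(n,d,k)$ with $k>n$, and let $\alpha>0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $E$ is stable;
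\item[(b)] $(E,V)$ is $\alpha$-stable;
\item[(c)] $(E,V)$ is generically generated and $H^0(I_E^*)=0$.
\end{enumerate}
If they hold, then $\beta\geq0$.
\end{theorem}

\begin{proof}
{\it Suppose that $E$ is stable.} By Corollary \ref{inj},
\begin{equation}\label{few}
h^0(F)\leq n_F\quad\text{for every subsheaf $F\subset E$ with $n_F<n$.}
\end{equation}
Every subsystem of rank less than $n$ thus has $\mu_\alpha(F,W)<d/n+\alpha<\mu_\alpha(E,V)$, which is (b). Since $h^0(I_E)\geq k>n$, \eqref{few} forces $I_E$ to have rank $n$. The kernel of a non-zero map $I_E\to\cO$ would have rank $n-1$ and at least $k-1\geq n$ independent sections, again contrary to \eqref{few}. This gives (c). Finally, Lemma \ref{min} applied to $V$ gives $I\subseteq E$ with $d/n\geq\mu(I)\geq1+g/(n+1)$, so $\beta\geq0$ by \eqref{beta}.

{\it Suppose that $E$ is not stable.} Among the non-zero quotient bundles of $E$ of slope at most $d/n$, choose $Q$ of least rank. Then $n_Q<n$, and $Q$ is stable by minimality. Let $Z$ be the image of $V$ in $H^0(Q)$. By Corollary \ref{inj}, $Z\otimes\cO\to Q$ is injective. Hence $\mu_\alpha(Q,Z)\leq d/n+\alpha<\mu_\alpha(E,V)$, and (b) fails. Moreover, the image of $I_E$ in $Q$ is the trivial bundle $Z\otimes\cO$. If $Z=0$, then $I_E$ has rank less than $n$; if $Z\neq0$, then $H^0(I_E^*)\neq0$. So (c) fails too.
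\end{proof}

Condition (a) does not involve $\alpha$, so (a)$\Leftrightarrow$(b) gives parts (2), (3) and (5) of Theorem \ref{one}. Part (4) is (b)$\Leftrightarrow$(c), and part (1) is the last assertion. This proves Theorem \ref{one}.

\section{Coherent systems with $n+1$ sections}

In this section $k=n+1$ and $d\leq g+n$. We first show that the equivalence of (b) and (c) now needs no divisibility assumption.

\begin{proposition}\label{boundary}
For any $\alpha>0$, a coherent system $(E,V)$ of type $(n,d,n+1)$ is $\alpha$-stable if and only if it satisfies {\rm(c)}.
\end{proposition}

\begin{proof}
Let $N\neq0$ be the kernel of $V\otimes\cO\to E$. The kernel of $V^*\to H^0(N^*)$ is $H^0(I_E^*)$. So (c) says that $N$ has rank one and no non-zero $\lambda\in V^*$ vanishes on $N$. Equivalently, every such $\lambda$ is injective on $N$, that is,
\begin{equation}\label{star}
W\otimes\cO\to E\ \text{ is injective for every proper subspace }W\subset V.
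\end{equation}

If \eqref{star} fails, Lemma \ref{min} gives a subsystem $(I,W)$ of rank $r$ with $\dim W=r+1\leq n$ and $\mu(I)\geq1+g/n\geq d/n$. It destabilises $(E,V)$, because $(r+1)/r>(n+1)/n$.

If \eqref{star} holds, then $\dim(V\cap H^0(F))\leq n_F$ for all $F\subset E$ with $n_F<n$, so it suffices to show that $E$ is semistable. If it is not, let $Q=E/F$ be a quotient bundle of least rank with $\mu(Q)<d/n$. Then $Q$ is stable, $n_Q<n$ and $\mu(Q)<1+g/n$, so $h^0(Q)\leq n_Q$ by Lemma \ref{min}. This gives $\dim(V\cap H^0(F))\geq n+1-n_Q>n_F$, a contradiction.
\end{proof}

For the geometry of $G=G(\alpha:n,d,n+1)$ we use two standard results.
\begin{enumerate}
\item[(A)] (\cite[Chapters IV and V]{acgh}) Put $\rho=g-(n+1)(n-e+g)$. On a Petri curve, $\cG^n_e$ is empty if $\rho<0$, and is non-empty and smooth of pure dimension $\rho$ otherwise. It is irreducible if $\rho>0$, and has $g!\prod_{i=0}^n\frac{i!}{(g-e+n+i)!}$ points if $\rho=0$.
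\item[(B)] (\cite[Proposition 3.10]{bgmn}) The space $G$ is smooth of dimension $\beta$ at $(E,V)$ if the Petri map $V\otimes H^0(E^*\otimes K)\to H^0(E\otimes E^*\otimes K)$ is injective.
\end{enumerate}

\begin{theorem}\label{birat}
The space $G$ does not depend on $\alpha>0$, and is smooth of dimension $\beta$ at each of its points. The generated systems form isomorphic dense open subsets of $G$ and of $\cG^n_d$.
\end{theorem}

\begin{proof}
For $\beta<0$ both spaces are empty, by Theorem \ref{one} and (A). Assume $\beta\geq0$. By Proposition \ref{boundary}, $G$ does not depend on $\alpha$, and dualising the evaluation map of any $(E,V)\in G$ gives an exact sequence
\begin{equation}\label{dual}
0\to I_E^*\to V^*\otimes\cO\to L\to0.
\end{equation}
Here $(L,V^*)\in\cG^n_{d-t}$, where $t$ is the length of $E/I_E$.

The Petri map of $(E,V)$ has kernel
$$H^0(E^*\otimes L^*\otimes K)\subseteq H^0(I_E^*\otimes L^*\otimes K).$$
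By \eqref{dual}, the larger space is the kernel of $V^*\otimes H^0(L^*\otimes K)\to H^0(K)$, which is zero since $X$ is Petri. Smoothness follows from (B).

If $t=0$, then $(L,V^*)$ is a generated member of $\cG^n_d$. Conversely, for such a member put $E:=(V\otimes\cO)/L^*$. Since $H^0(L^*)=0$, the pair $(E,V)$ is a generated coherent system, and $H^0(E^*)=0$. It lies in $G$ by Proposition \ref{boundary}. These constructions (Butler's dual span \cite{bu}) are mutually inverse. They only involve dualising exact sequences of vector bundles, so they work in families and identify the two open subsets.

A point of $G$ with $t\geq1$ is determined by $(L,V^*)\in\cG^n_{d-t}$ and the subsheaf $E^*\subset I_E^*$ of colength $t$. The Quot scheme of such subsheaves has dimension $nt$. By (A), only finitely many $t$ occur, and for each of them these points form a set of dimension at most
$$\beta-(n+1)t+nt<\beta.$$
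Likewise, the non-generated members of $\cG^n_d$ form the image of $X\times\cG^n_{d-1}$, which has dimension at most $\beta-n$. Since $G$ and $\cG^n_d$ have pure dimension $\beta$, both open subsets are dense.
\end{proof}

Theorem \ref{two} follows from Theorem \ref{birat} and (A). For part (5), note that a dense open subset of a finite scheme is the whole scheme.

\end{document}
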